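\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}

\newcommand{\ra}{\rightarrow}
\newcommand{\mo}{\mathcal{O}}
\newcommand{\me}{\mathcal{E}}
\newcommand{\mf}{\mathcal{F}}
\newcommand{\mg}{\mathcal{G}}
\newcommand{\mq}{\mathcal{Q}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sExt}{\mathcal{E}xt}
\numberwithin{equation}{section}

\begin{document}
\title[Sheaves on non-reduced curves]{A short proof of the dimension estimate for sheaves on non-reduced curves.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be an integral curve on a smooth projective surface. Yuan bounded the dimension of the stack of pure sheaves supported at $nC$, and of each of its strata. We obtain these bounds from a single dimension count, by writing the sheaves as extensions of zero-dimensional sheaves by one fixed sheaf. The proof works in every characteristic, treats smooth and singular curves alike, and does not need the sheaves to be pure.
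\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}

\subsection{Motivations.}
Moduli spaces of 1-dimensional sheaves on a surface are studied through the Hilbert--Chow morphism, which sends a sheaf to its Fitting support. The Hitchin fibration is the case where the surface is the total space of a line bundle on a curve. To prove flatness or a support theorem one has to bound the dimension of every fiber, and the difficulty lies over the non-reduced curves.

Such bounds are due to Laumon \cite{Lau}, Ginzburg \cite{Gin} and Chaudouard--Laumon \cite{CL} for Higgs bundles, and to Maulik--Shen \cite{MS} for toric del Pezzo surfaces. Yuan \cite{Yuan} treated multiples of an arbitrary integral curve on an arbitrary smooth projective surface. This extended the $\chi$-independence theorem of \cite{MS} to all del Pezzo surfaces, and the estimate is also used in Zhao's recent work on the $P=C$ conjecture \cite{Zhao}.

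The proof in \cite{Yuan} is the only one we know in this generality. It first handles smooth curves, using stacks of chains and of filtered sheaves and an induction on the length of a filtration. Singular curves are then reached by a second induction, on the arithmetic genus. There one blows up a singular point, controls the filtration of the pulled-back sheaf along the exceptional curve, and applies a quadratic inequality. In this paper we give a direct proof, with no induction and no blow-up.

\subsection{Notations \& Conventions.}
We work over an algebraically closed field $\Bbbk$ of any characteristic. Let $X$ be a smooth projective surface (smoothness is tacit in \cite{Yuan}), with canonical divisor $K_X$ and an ample divisor $H$. All $\Hom$ and $\Ext$ groups and sheaves are taken over $\mo_X$. We write $g_D$ for the arithmetic genus of a curve $D\subset X$.

Let $C\subset X$ be an integral curve with equation $\delta$ and generic point $\eta$. Then $A:=\mo_{X,\eta}$ is a discrete valuation ring with uniformizer $\delta$ and residue field $\Bbbk(C)$. For $n\geq1$, let $\overline{\bM}_X(nC,\chi)$ be the stack of coherent sheaves $\mf$ set-theoretically supported on $C$, with $\mf_\eta$ of length $n$ and $\chi(\mf)=\chi$. Its open substack $\bM_X(nC,\chi)$ of pure sheaves parametrizes the pure sheaves with Fitting support $nC$ and Euler characteristic $\chi$.

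For $\mf\in\overline{\bM}_X(nC,\chi)$ we have
\[\mf_\eta\cong\bigoplus_{i=1}^sA/(\delta^{\lambda_i})\]
for a unique partition $\lambda=(\lambda_1\geq\cdots\geq\lambda_s)$ of $n$, which we call the \textbf{type} of $\mf$. Put $m:=\lambda_1$ and
\[r_{m+1-j}:=\dim_{\Bbbk(C)}\delta^{j-1}\mf_\eta/\delta^j\mf_\eta=\#\{i\mid\lambda_i\geq j\},\qquad 1\leq j\leq m.\]
These are the ranks of the factors of the upper filtration in \cite{Yuan}. They determine $\lambda$, and
\begin{equation}\label{conj}
\sum_j r_j=n,\qquad\sum_j r_j^2=\sum_{i,i'}\min(\lambda_i,\lambda_{i'}).
\end{equation}
As in \cite{Yuan}, the superscript $r_1,\cdots,r_m$ denotes the stratum of sheaves of this type.

We give all loci their reduced structure. The dimension of a stratum is the supremum of the dimensions of the integral locally closed substacks of finite type contained in it. We use the usual fiber dimension inequality: if $\mathbf{Y}\ra\mathbf{Z}$ is a morphism of algebraic stacks of finite type whose fibers over $\Bbbk$-points have dimension $\leq h$, then $\dim\mathbf{Y}\leq\dim\mathbf{Z}+h$.

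\subsection{Results \& Applications.}
We prove the following theorem.

\begin{thm}\label{main}
For every integral curve $C\subset X$ and every type,
\begin{equation}\label{bound}
\dim\overline{\bM}_X(nC,\chi)^{r_1,\cdots,r_m}\leq\frac{n^2C^2}2+\frac{C.K_X}2\sum_{j=1}^mr_j^2.
\end{equation}
In particular the same bound holds for $\bM_X(nC,\chi)^{r_1,\cdots,r_m}$, and
\[\dim\bM_X(nC,\chi)\begin{cases}\leq\frac{n^2C^2}2+\frac{nC.K_X}2=g_{nC}-1,&\text{if }C.K_X\leq0,\\[6pt]
=\frac{n^2C^2}2+\frac{n^2C.K_X}2=n^2(g_C-1),&\text{if }C.K_X>0.\end{cases}\]
\end{thm}

For pure sheaves this is Theorems 1.2 and 4.1 of \cite{Yuan}. For sheaves that need not be pure, (\ref{bound}) is proved there when $C$ is smooth. Our argument also applies to reducible curves. It gives the upper bound in \cite[Corollary 1.3]{Yuan}, on which the applications in that paper rest.

\begin{coro}\label{coro}
Let $C'=\sum_jn_jC_j$, where the $C_j$ are distinct integral curves with $C_j.K_X\leq0$. The stack of pure sheaves with Fitting support $C'$ and Euler characteristic $\chi$ has dimension at most $g_{C'}-1$. Hence so does the fiber over $C'$ of the Hilbert--Chow morphism on the stack of semistable sheaves.
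\end{coro}

Here is the idea. For $N\gg0$, a sheaf $\mf$ of type $\lambda$ fits into an exact sequence
\[0\ra\mg\ra\mf\ra\mq\ra0,\qquad\mg=\bigoplus_i\mo_{\lambda_iC}(-NH),\]
with $\mq$ zero-dimensional. We count these sequences in two ways. Given $\mf$, they depend on $\dim\Hom(\mg,\mf)$ parameters. Given $\mq$, they depend on at most $\dim\Ext^1(\mq,\mg)$ parameters, and $\mq$ moves in a stack of dimension $\leq0$. In general neither number is determined by $\lambda$, $\chi$ and $N$. The point is that their difference is, and that it equals the right side of (\ref{bound}).

\subsection{Acknowledgements of earlier work.}
For $n=1$ our count is a form of the Abel map argument of Altman--Iarrobino--Kleiman \cite{AIK} and Rego \cite{Re1} for compactified Jacobians. Rego \cite{Re2} used Quot schemes in a similar way for torsion-free sheaves of higher rank on $C$, that is, for $\lambda=(1,\cdots,1)$. For $\lambda=(n)$, Bai and Fang \cite[Proposition 3.2]{BF} cover the locus of stable sheaves by an open subset of a Hilbert scheme of points of $nC$, whose components and dimension were found by Luan \cite{Luan}. The sheaves $\bigoplus_i\mo_{\lambda_iC}$ are the local models of Dr\'ezet's quasi locally free sheaves \cite{Dre}. Lemma \ref{points} is well known, and its proof is the classical count of commuting matrices by Jordan type, see \cite{FF,Bar}. What we add is the use of Lemma \ref{key}, which makes the count work for every type. No result of these papers is assumed below.

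\section{A model for sheaves of a given type.}

Fix a partition $\lambda$ of $n$ and an integer $N$, and put
\begin{equation}\label{model}
\mg:=\bigoplus_{i=1}^s\mo_{\lambda_iC}(-NH).
\end{equation}
This is a pure sheaf of type $\lambda$. For every coherent sheaf $\me$ and every $a\geq1$, the resolution $0\ra\mo_X(-aC)\ra\mo_X\ra\mo_{aC}\ra0$ gives an exact sequence
\begin{equation}\label{four}
0\ra\sHom(\mo_{aC},\me)\ra\me\xrightarrow{\delta^a}\me(aC)\ra\sExt^1(\mo_{aC},\me)\ra0.
\end{equation}

\begin{lemma}\label{self}
The sheaf $\sExt^1(\mg,\mg)$ is pure of dimension one, and
\[-\chi(\sHom(\mg,\mg))=\frac{n^2C^2}2+\frac{C.K_X}2\sum_{j=1}^mr_j^2.\]
\end{lemma}

\begin{proof}
Take $\me=\mo_{bC}$ in (\ref{four}) and put $c:=\min(a,b)$. We get
\[\sExt^1(\mo_{aC},\mo_{bC})\cong\mo_{cC}(aC),\qquad\sHom(\mo_{aC},\mo_{bC})\cong\mo_{cC}((c-b)C),\]
the second sheaf being locally $(\delta^{b-c})/(\delta^b)$. The first formula gives the purity. By the second and Riemann--Roch,
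\[-\chi(\sHom(\mo_{aC},\mo_{bC}))=c(2b-c)\frac{C^2}2+c\,\frac{C.K_X}2.\]
Sum over all $(a,b)=(\lambda_i,\lambda_{i'})$. By symmetry we may replace $c(2b-c)$ in the sum by $c(a+b-c)=ab$. Now apply (\ref{conj}).
\end{proof}

\begin{lemma}\label{key}
If $0\ra\mg\ra\mf\ra\mq\ra0$ is exact and $\mq$ has finite length, then
\[\dim\Ext^1(\mq,\mg)=\chi(\sHom(\mg,\mf))-\chi(\sHom(\mg,\mg)).\]
\end{lemma}

\begin{proof}
Consider the exact sequence
\[0\ra\sHom(\mg,\mg)\ra\sHom(\mg,\mf)\ra\sHom(\mg,\mq)\ra\sExt^1(\mg,\mg).\]
The last arrow is zero, because its source has finite length and its target is pure of dimension one. So the right side of the claimed equality is $\dim\Hom(\mg,\mq)$. By (\ref{four}) with $\me=\mq(NH)$, the sheaves $\sHom(\mg,\mq)$ and $\sExt^1(\mg,\mq)$ have the same finite length. Therefore
\[\dim\Hom(\mg,\mq)=\dim\Ext^1(\mg,\mq)=\dim\Ext^1(\mq,\mg),\]
where the last step is Serre duality together with $\mq(K_X)\cong\mq$.
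\end{proof}

\begin{lemma}\label{inj}
Let $\mf\in\overline{\bM}_X(nC,\chi)$ have type $\lambda$. A map $u:\mg\ra\mf$ is injective if and only if its cokernel has finite length. If $\sHom(\mg,\mf)$ is globally generated, then such a map exists.
\end{lemma}

\begin{proof}
Since $\mg$ is pure and $\mg_\eta$, $\mf_\eta$ have the same length, both conditions say that $u_\eta$ is bijective. By Nakayama's lemma this holds if and only if the induced map $\bar u:\mg_\eta/\delta\mg_\eta\ra\mf_\eta/\delta\mf_\eta$ of $s$-dimensional $\Bbbk(C)$-vector spaces is bijective. Fix bases of these two spaces.

Let $u_1,\cdots,u_e$ be global sections generating $\sHom(\mg,\mf)$. As $\mg_\eta\cong\mf_\eta$, some $A$-linear combination of their germs at $\eta$ is an isomorphism. Hence $\det(\sum t_k\bar u_k)\in\Bbbk(C)[t_1,\cdots,t_e]$ is a nonzero polynomial. Since $\Bbbk$ is infinite, it is nonzero at some $(t_k)\in\Bbbk^e$, and we take $u=\sum t_ku_k$.
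\end{proof}

\section{The case of zero-dimensional sheaves.}

Let $\bT_d$ be the stack of sheaves of length $d$ on $X$ that are set-theoretically supported on $C$. It is of finite type.

\begin{lemma}\label{points}
We have $\dim\bT_d\leq0$.
\end{lemma}

\begin{proof}
Fix a closed point $P\in X$ and $\ell\geq1$. Since $\widehat{\mo}_{X,P}\cong\Bbbk[[x,y]]$, the sheaves of length $\ell$ supported at $P$ form the stack $[V/\mathrm{GL}_\ell]$, where $V$ is the variety of pairs $(x,y)$ of commuting nilpotent $\ell\times\ell$ matrices. There are finitely many conjugacy classes of nilpotent matrices $x$. The class of $x$ has dimension $\ell^2-\dim Z(x)$, where $Z(x)$ is the vector space of matrices commuting with $x$. The nilpotent $y\in Z(x)$ form a proper closed subset, as the identity is not nilpotent. Hence $\dim V\leq\ell^2-1$, that is, $\dim[V/\mathrm{GL}_\ell]\leq-1$.

Now consider the support morphism $\bT_d\ra\operatorname{Sym}^dX$. The cycles on $C$ with exactly $t$ distinct points form a locus of dimension $t$. The fiber over such a cycle is a product of $t$ stacks as above, so it has dimension $\leq-t$. The lemma follows.
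\end{proof}

\section{Proof of the main theorem.}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\bN$ be an integral locally closed substack of finite type of $\overline{\bM}_X(nC,\chi)$ whose sheaves all have type $\lambda$. We must bound $\dim\bN$, and we are free to replace $\bN$ by a dense open substack.

Let $\mathbb{F}$ be the universal sheaf on $X\times\bN$. By generic flatness we may assume that the cokernels of the maps $\delta^{\lambda_i}:\mathbb{F}\ra\mathbb{F}(\lambda_iC)$ are flat over $\bN$. Their kernels are then flat and commute with base change. So by (\ref{four}) the sheaves $\sHom(\mo_{\lambda_iC},\mf)$, for $\mf\in\bN$, form flat families. By Serre's theorem we can choose $N$ in (\ref{model}) such that, for all $\mf\in\bN$, the sheaf $\sHom(\mg,\mf)$ is globally generated and has no higher cohomology. The spaces $\Hom(\mg,\mf)$ are then the fibers of a vector bundle on $\bN$, of rank
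\[e=\chi(\sHom(\mg,\mf)).\]
Let $\bE$ be the locus of pairs $(\mf,u)$ with $u$ injective in the total space of this bundle. By Lemma \ref{inj} it is open and nonempty. Hence
\begin{equation}\label{first}
\dim\bE=\dim\bN+e.
\end{equation}

A fiberwise injective map into a flat family has flat cokernel, so we have a morphism
\[\pi:\bE\ra\bT_d,\quad(\mf,u)\mapsto\Coker u,\qquad d:=\chi-\chi(\mg).\]
Its fiber over a $\Bbbk$-point $\mq$ parametrizes the extensions $0\ra\mg\ra\mf\ra\mq\ra0$ with $\mf\in\bN$, up to isomorphisms that are the identity on $\mg$ and $\mq$. They have no nontrivial automorphisms, as $\Hom(\mq,\mg)=0$. The fiber is thus a locally closed subscheme of the affine space $\Ext^1(\mq,\mg)$. When the fiber is nonempty, this space has dimension $e-\chi(\sHom(\mg,\mg))$ by Lemma \ref{key}. Together with Lemma \ref{points} this gives
\begin{equation}\label{second}
\dim\bE\leq e-\chi(\sHom(\mg,\mg)).
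\end{equation}
Comparing (\ref{first}) and (\ref{second}), we get $\dim\bN\leq-\chi(\sHom(\mg,\mg))$. By Lemma \ref{self} this proves (\ref{bound}).

There are finitely many types and each has $n\leq\sum r_j^2\leq n^2$, so both upper bounds for $\dim\bM_X(nC,\chi)$ follow. Finally, $\bM_X(nC,\chi)$ contains the stack of vector bundles $\me$ on $C$ of rank $n$ and Euler characteristic $\chi$. That stack is nonempty and smooth of dimension $-\chi(\me^\vee\otimes\me)=n^2(g_C-1)$, which gives the equality for $C.K_X>0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro}]
We repeat the argument with a different $\mg$. There are finitely many choices for the types $(\lambda_{j,1}\geq\lambda_{j,2}\geq\cdots)$ along the curves $C_j$. Fix one, pad the partitions with zeros, and put
\[D_i:=\sum_j\lambda_{j,i}C_j,\qquad\mg:=\bigoplus_i\mo_{D_i}(-NH).\]
Then $D_1\geq D_2\geq\cdots$ and $\sum D_i=C'$. The sequence (\ref{four}) holds with $D_i$ in place of $aC$. For $k=\max(i,i')$ it gives
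\[\sExt^1(\mo_{D_i},\mo_{D_{i'}})\cong\mo_{D_k}(D_i),\qquad\sHom(\mo_{D_i},\mo_{D_{i'}})\cong\mo_{D_k}(D_k-D_{i'}).\]
As in Lemma \ref{self}, it follows that $\sExt^1(\mg,\mg)$ is pure and that
\[-\chi(\sHom(\mg,\mg))=\frac{C'^2}2+\sum_k(2k-1)\frac{D_k.K_X}2\leq\frac{C'^2+C'.K_X}2=g_{C'}-1.\]
The proofs of Lemmas \ref{key} and \ref{points} are unchanged. In Lemma \ref{inj} there is one determinant for each $C_j$, and we choose a point of $\Bbbk^e$ at which none of them vanishes. So (\ref{first}) and (\ref{second}) hold again, and they bound the dimension of the stratum by $-\chi(\sHom(\mg,\mg))$.
\end{proof}

\begin{thebibliography}{Yuan}

\bibitem[AIK]{AIK} A. Altman, A. Iarrobino and S. Kleiman, \emph{Irreducibility of the compactified Jacobian}, in: Real and complex singularities (Oslo, 1976), Sijthoff and Noordhoff, 1977, 1--12.

\bibitem[BF]{BF} D. Z. Bai and D. Fang, \emph{Non-reduced components of global nilpotent cones}, arXiv:2604.01331.

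\bibitem[Bar]{Bar} V. Baranovsky, \emph{The variety of pairs of commuting nilpotent matrices is irreducible}, Transform. Groups 6 (2001), 3--8.

\bibitem[CL]{CL} P.-H. Chaudouard and G. Laumon, \emph{Un th\'eor\`eme du support pour la fibration de Hitchin}, Ann. Inst. Fourier 66 (2016), 711--727.

\bibitem[Dre]{Dre} J.-M. Dr\'ezet, \emph{Faisceaux coh\'erents sur les courbes multiples}, Collect. Math. 57 (2006), 121--171.

\bibitem[FF]{FF} W. Feit and N. J. Fine, \emph{Pairs of commuting matrices over a finite field}, Duke Math. J. 27 (1960), 91--94.

\bibitem[Gin]{Gin} V. Ginzburg, \emph{The global nilpotent variety is Lagrangian}, Duke Math. J. 109 (2001), 511--519.

\bibitem[Lau]{Lau} G. Laumon, \emph{Un analogue global du c\^one nilpotent}, Duke Math. J. 57 (1988), 647--671.

\bibitem[Luan]{Luan} Y. Luan, \emph{Irreducible components of Hilbert scheme of points on non-reduced curves}, arXiv:2210.01170.

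\bibitem[MS]{MS} D. Maulik and J. Shen, \emph{Cohomological $\chi$-independence for moduli of one-dimensional sheaves and moduli of Higgs bundles}, Geom. Topol. 27 (2023), 1539--1586.

\bibitem[Re1]{Re1} C. J. Rego, \emph{The compactified Jacobian}, Ann. Sci. \'Ecole Norm. Sup. (4) 13 (1980), 211--223.

\bibitem[Re2]{Re2} C. J. Rego, \emph{Compactification of the space of vector bundles on a singular curve}, Comment. Math. Helv. 57 (1982), 226--236.

\bibitem[Yuan]{Yuan} Y. Yuan, \emph{Sheaves on non-reduced curves in a projective surface}, Sci. China Math. 66 (2023), 237--250; arXiv:2111.10071.

\bibitem[Zhao]{Zhao} L. Zhao, \emph{The $P=C$ conjecture for del Pezzo surfaces}, arXiv:2612.43144.

\end{thebibliography}
\end{document}
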